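\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvp}{\boldsymbol\varphi}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Rz}{\mathcal R}
\newcommand{\og}{\overline\gamma}
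\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\dd x}
\newcommand{\dy}{\dd y}
\newcommand{\dt}{\dd t}
\newcommand{\dxt}{\dx\dt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Heat-conducting fluids and elastic shells for $\gamma>3/2$]{Heat-conducting compressible fluids interacting with Koiter shells: adiabatic exponents $\gamma>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76N10, 76N06, 74F10, 35R35}
\keywords{Navier--Stokes--Fourier system, Koiter shell, weak solution, moving boundary, pressure estimates}

\begin{abstract}
A viscous, compressible and heat-conducting gas in three dimensions is enclosed by a nonlinear Koiter shell without damping. Breit and Schwarzacher constructed weak solutions to this problem for adiabatic exponents $\gamma>12/7$. We prove existence for all $\gamma>3/2$. This is the range of the classical theory on fixed domains, and it contains the exponent $5/3$ of monatomic gases. The solutions satisfy the energy equality and the entropy inequality, and they persist until the shell touches itself or its energy degenerates. We also show that the pressure of every weak solution belongs to $L^q$ for some $q>1$ up to the moving boundary, and that the displacement belongs to $L^2_tW^{2+s,2}_y$ for all $s<\min\{1-\frac3{2\gamma},\frac14\}$.
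\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Balloons, inflatable structures and thin-walled pressure vessels all consist of a gas enclosed by a flexible wall. In a mathematical model the domain of the gas is one of the unknowns, and its regularity is only what the elastic energy of the wall provides. The existence theory for weak solutions has paid for this with a stronger hypothesis on the pressure $p\sim\vr^\gamma$. In a rigid container the theory of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} applies for $\gamma>\frac32$. For a purely elastic wall the known results require $\gamma>\frac{12}7$, which excludes the monatomic exponent $\gamma=\frac53$.

We close this gap for the Navier--Stokes--Fourier system coupled to a nonlinear Koiter shell. No damping is added to the shell, and the total energy balance remains an equality.

\subsection{State of art}
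For incompressible fluids, weak solutions were constructed by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LeRu} for linear Koiter shells, and by Muha and Schwarzacher \cite{MuSc} for nonlinear ones. The latter paper discovered that the viscosity of the fluid gives the displacement slightly more than two derivatives.

The compressible theory is due to Breit and Schwarzacher. They treated barotropic fluids and linear shells in \cite{BS18}, and heat-conducting fluids and nonlinear shells in \cite{BS}. Both papers assume $\gamma>\frac{12}7$. So do Trifunovi\'c and Wang \cite{TW} for thermoelastic plates, and they pose the reduction from $\frac{12}7$ to $\frac32$ as a problem. The range $\gamma>\frac32$ is known if the structure is damped, see Trifunovi\'c \cite{Tr}. The same two thresholds, with and without damping, appear for slip conditions in \cite{LMN}. Heat exchange with a linear thermoelastic shell is studied in \cite{MMNRT}, a magnetohydrodynamic flow with a thermoelastic structure and $\gamma>\frac53$ in \cite{BHN}, and mixtures in \cite{KMN}. For a barotropic fluid and an undamped plate it is shown in \cite{Tr} that the displacement lies in $L^2_tW^{2+s,2}_y$ if $s<\min\{\frac7{12}-\frac1\gamma,\frac14\}$.

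Two very recent preprints go below $\frac32$ for the barotropic system without a structure. Hong, Peng and Zhu \cite{HPZ} reach $\gamma>\frac43$ on the torus and remark on an extension to smooth fixed domains. Liu and Zhang \cite{LZ} reach $\gamma>\frac98$ in $\R^3$. Neither treats heat conduction or a moving boundary; see also Remark \ref{rem:limit}.

\subsection{The model}
We use the model of \cite{BS}. Let $\omega=\R^2/\mathbb Z^2$. The boundary of the bounded reference domain $\Omega\subset\R^3$ is parametrised by an embedding $\bvp\in C^4(\omega;\R^3)$, with outer unit normal $\nu=\partial_1\bvp\times\partial_2\bvp/|\partial_1\bvp\times\partial_2\bvp|$. For $(y,z)\in\omega\times\R$ put
\[
\Lambda(y,z)=\bvp(y)+z\nu(y),\qquad \og(y,z)=\frac{\det\nabla\Lambda(y,z)}{|\partial_1\bvp\times\partial_2\bvp|}.
\]
A displacement $\eta:\omega\to\R$ gives the surface $\bvp_\eta=\bvp+\eta\nu$, which encloses the domain $\Omega_\eta$. We write $\nu_\eta=\partial_1\bvp_\eta\times\partial_2\bvp_\eta$ and $\og(\eta)=\og(\cdot,\eta(\cdot))$. The Koiter energy of a shell of thickness $2\ep_0$ is
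\begin{gather*}
K(\eta)=\frac{\ep_0}2\int_\omega\mathbb C\,\mathbb G(\eta):\mathbb G(\eta)\dy+\frac{\ep_0^3}6\int_\omega\mathbb C\,\mathbb R^\sharp(\eta):\mathbb R^\sharp(\eta)\dy,\\
G_{ij}=\partial_i\bvp_\eta\cdot\partial_j\bvp_\eta-\partial_i\bvp\cdot\partial_j\bvp,\qquad
R^\sharp_{ij}=\frac{\partial_{ij}\bvp_\eta\cdot\nu_\eta}{|\partial_1\bvp\times\partial_2\bvp|}-\partial_{ij}\bvp\cdot\nu .
\end{gather*}
For a time interval $I$ let $I\times\Omega_\eta=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$. In this set the density $\vr$, the velocity $\bu$ and the temperature $\vt$ satisfy
\begin{equation}\label{eq:fluid}
\begin{aligned}
\partial_t\vr+\Div(\vr\bu)&=0,\\
\partial_t(\vr\bu)+\Div(\vr\bu\otimes\bu)+\nabla p&=\Div\bS+\vr\bff,\\
\partial_t(\vr s)+\Div(\vr s\bu)-\Div\Big(\frac{\varkappa(\vt)}\vt\nabla\vt\Big)&=\frac{\bS:\nabla\bu}\vt+\frac{\varkappa(\vt)}{\vt^2}|\nabla\vt|^2+\frac{\vr H}\vt .
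\end{aligned}
\end{equation}
Here $\bff$ is a force and $H\ge0$ a heat source. With the symmetric gradient $\D\bu$ and constants $a,c_v>0$, the viscous stress, pressure, internal energy and entropy are
\begin{gather*}
\bS=\mu(\vt)\big(\D\bu-\tfrac13\Div\bu\,\mathcal I\big)+\lambda(\vt)\Div\bu\,\mathcal I,\qquad p=\vr^\gamma+\vr\vt+\tfrac a3\vt^4,\\
\vr e=\tfrac1{\gamma-1}\vr^\gamma+c_v\vr\vt+a\vt^4,\qquad \vr s=\tfrac{4a}3\vt^3+c_v\vr\log\vt-\vr\log\vr .
\end{gather*}
On $I\times\omega$ we impose, with a given force $g$,
\begin{equation}\label{eq:shell}
\begin{gathered}
\partial_t^2\eta+K'(\eta)=g-\nu\cdot\big((\bS-p\mathcal I)\circ\bvp_\eta\big)\nu_\eta,\\
\bu\circ\bvp_\eta=\partial_t\eta\,\nu,\qquad(\nabla\vt\circ\bvp_\eta)\cdot\nu_\eta=0 .
\end{gathered}
\end{equation}
The initial values of $(\eta,\partial_t\eta,\vr,\vr\bu,\vt)$ are $(\eta_0,\eta_1,\vr_0,\bq_0,\vt_0)$. Here is a short version of our result. The full statements are Theorems \ref{thm:main} and \ref{thm:reg}.

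\begin{theorem}
Let $\gamma>\frac32$. For data of positive mass, finite energy and finite entropy, the system \eqref{eq:fluid}--\eqref{eq:shell} has a weak solution whose total energy
\[
\mathcal E=\int_{\Omega_\eta}\Big(\frac12\vr|\bu|^2+\vr e\Big)\dx+\frac12\int_\omega|\partial_t\eta|^2\dy+K(\eta)
\]
satisfies $\frac{\mathrm d}{\mathrm dt}\mathcal E=\int_{\Omega_\eta}\vr(H+\bff\cdot\bu)\dx+\int_\omega g\,\partial_t\eta\dy$. The solution exists as long as the shell does not touch itself and $\og(\eta)$ stays positive.
\end{theorem}

\subsection{Mathematical strategy}
We start from the solutions with artificial pressure $\delta\vr^\beta$ constructed in \cite{BS} and give a new proof of the limit $\delta\to0$. Four steps of this limit need test-functions which move with the shell:
\begin{itemize}
\item excluding concentrations of the pressure at the boundary;
\item the compactness of $\nabla^2\eta$;
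\item the compactness of $\partial_t\eta$;
\item the approximation of a given test-function of the limit problem.
\end{itemize}
The test-functions of \cite{BS18,BS} have time derivatives that behave like $\partial_t\eta(t,y)$. As a trace of the velocity, this function lies in $L^2_tL^m_y$ only for $m<4$. It is multiplied by $\vr\bu$, which leads to the condition $\frac1\gamma+\frac16+\frac14<1$, that is, $\gamma>\frac{12}7$.

Our observation is that a cut-off function living on a layer of width $h$ has to follow the shell only up to an error of order $h$. For $\eta\in W^{2,2}(\omega)$ the frequencies above $1/h$ contribute no more than that, so they can be discarded. On such a layer the remaining part of $\partial_t\eta$ obeys the same $L^q$-bounds, $q<6$, as the velocity itself. The condition becomes $\frac1\gamma+\frac16+\frac16<1$.

All four steps are then carried out with one family of cut-off functions $\chi_h$. For the first three we test with $b\chi_h\nu$. A constant $b$ shows that the integral of the pressure over the layer decays like a power of $h$. Because of this rate we can next take for $b$ a dyadic piece of $\eta$, although the test-function is not solenoidal. This gives the regularity of the shell. A fixed Fourier mode $b$ gives the compactness of $\partial_t\eta$.

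Several ingredients come from earlier work. Treating the pressure near a rough boundary by a field with large divergence in a thin layer goes back to Kuku\v cka \cite{Ku} and, for shells, to \cite{BS18}. Testing the shell equation with a fractional derivative of $\eta$ is the idea of \cite{MuSc}. Smoothing a boundary at the scale of the distance to it is familiar from regularised distance functions. The compactness of density and temperature follows the method of \cite{Li,FNP,FN}.

\subsection{Overview of the paper}
Section \ref{sec:pre} collects the tools on variable domains and ends with the definition of weak solutions and the main theorems. Section \ref{sec:est} contains the new estimates at the moving boundary. In Section \ref{sec:limit} we remove the artificial pressure.

\section{Preliminaries}\label{sec:pre}

\subsection{Structural and constitutive assumptions}
As in \cite{BS}, the coefficients $\mu,\lambda,\varkappa$ belong to $C^1([0,\infty))$, the derivatives $\mu',\lambda'$ are bounded, and
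\[
\underline c(1+\vt)\le\mu(\vt),\lambda(\vt)\le\overline c(1+\vt),\qquad\underline c(1+\vt^3)\le\varkappa(\vt)\le\overline c(1+\vt^3)
\]
with $\underline c,\overline c>0$. The elasticity tensor $\mathbb C$ is of class $C^1$ on $\omega$, and is symmetric and positive definite on symmetric matrices. We fix a large exponent $\beta>\max\{4,\gamma\}$ and set, for $\delta\in[0,1]$,
\begin{gather*}
p_\delta=p+\delta\vr^\beta,\qquad\vr e_\delta=\vr e+\tfrac\delta{\beta-1}\vr^\beta,\qquad\varkappa_\delta=\varkappa+\delta(\vt^\beta+\vt^{-1}),\\
\sigma_\delta=\frac{\bS:\nabla\bu}\vt+\frac{\varkappa+\varkappa_\delta}{2\vt^2}|\nabla\vt|^2+\frac\delta{\vt^3}.
\end{gather*}
The energy $\mathcal E_\delta$ is $\mathcal E$ with $e_\delta$ in place of $e$. We need the following facts on $K$; compare \cite[Section 4]{MuSc}.

\begin{lemma}\label{lem:koiter}
Let $\eta,b\in W^{2,2}(\omega)$.
\begin{enumerate}
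\item We have $\|\eta\|_{W^{1,4}}^4\lesssim1+K(\eta)$. If $\og(\eta)\ge c_0>0$, then $\|\eta\|_{W^{2,2}}$ is bounded in terms of $c_0$ and $K(\eta)$.
\item The maps $K$ and $\langle K'(\cdot),b\rangle$ are continuous on $W^{2,2}(\omega)$ and bounded on bounded sets. Moreover,
\[
\langle K'(\eta),b\rangle=\int_\omega\big(\mathbb A\nabla^2\eta:\nabla^2b+\mathbf F\cdot\nabla b+F_0b\big)\dy,\qquad\mathbb A=\tfrac{\ep_0^3}3\og(\eta)^2\,\mathbb C,
\]
where $\|\mathbb A\|_{C^{0,1/2}}+\|\mathbf F\|_{L^{4/3}}+\|F_0\|_{L^1}$ is bounded in terms of $\|\eta\|_{W^{2,2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nu$ is orthogonal to $\partial_i\bvp$ and $\partial_i\nu$, we have $G_{11}+G_{22}\ge|\nabla\eta|^2+\frac12\eta^2|\nabla\nu|^2-c$. As $\nu$ is not constant, the first claim follows from Poincar\'e's inequality. The vector $\nu_\eta$ is affine in $\nabla\eta$, and $\nu\cdot\nu_\eta=\og(\eta)|\partial_1\bvp\times\partial_2\bvp|$. Hence
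\[
\mathbb R^\sharp(\eta)=\og(\eta)\nabla^2\eta+\mathbb P(y,\eta,\nabla\eta).
\]
Both $\mathbb P$ and $\mathbb G$ are polynomials in $(\eta,\nabla\eta)$ with $C^1$ coefficients, at most quadratic in $\nabla\eta$. This completes (a). It also gives the continuity and boundedness in (b), because $W^{2,2}(\omega)\hookrightarrow W^{1,q}(\omega)$ for all $q<\infty$. Finally, differentiate $K$ and integrate by parts once in the term $\og(\eta)\mathbb C\mathbb P:\nabla^2b$. This yields the formula, with
\[
|\mathbf F|\lesssim(1+|\nabla\eta|)\big(1+|\nabla\eta|^2+|\nabla^2\eta|\big),\qquad|F_0|\lesssim\big(1+|\nabla\eta|^2+|\nabla^2\eta|\big)^2 .\qedhere
\]
\end{proof}

\subsection{Function spaces on variable domains}
Let $\eta\in C(\omega)$ be such that $\bvp_\eta$ is injective and $\og(\eta)>0$. Then $\Lambda$ is a diffeomorphism on a neighbourhood of the graph of $\eta$. So these conditions define an open subset of $C(\omega)$, on which the side of the graph occupied by $\Omega_\eta$ is locally constant. We call such an $\eta$ \emph{admissible} if $\Omega_\eta$ lies on the side $z<\eta(y)$, as it does for $\eta=0$.

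Let $\mathscr A\subset C(\omega)$ be a compact set of admissible functions. There is $L\in(0,1]$ such that, for every $\eta\in\mathscr A$, the map $\Lambda$ is a $C^3$-diffeomorphism on the collar $\{|z-\eta(y)|<2L\}$, with uniform bounds for $\Lambda$ and its inverse. We use $(y,z)$ as coordinates on the image of the collar, and regard functions of $y$ as functions on it. In these coordinates
\begin{equation}\label{eq:div}
\Div(w\nu)=\partial_zw+w\,\partial_z\log\og .
\end{equation}
The \emph{depth} of $x\in\Omega_\eta$ is $d=\eta(y)-z$ if $x=\Lambda(y,z)$ with $0<\eta(y)-z<L$, and $d=L$ otherwise. For $0<h\le L$ we define the layer
\[
\Sigma_h=\{x\in\Omega_\eta:\ d<h\}.
\]
Its volume is at most $ch$. Spaces such as $L^2(I;W^{1,r}(\Omega_\eta))$ are defined by taking the spatial norm over $\Omega_{\eta(t)}$. We abbreviate them by $L^2_tW^{1,r}_x$.

The next lemma is essentially contained in \cite{LeRu,Le}, and the proof of (c) follows \cite{ADL}. We give the argument to show that the constants are uniform.

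\begin{lemma}\label{lem:spaces}
Let $\eta\in\mathscr A$ with $\|\eta\|_{W^{2,2}}\le M$, and let $1<r<r_0\le2$. The following holds with constants depending on $\mathscr A,M,r,r_0$.
\begin{enumerate}
\item The map $v\mapsto\tilde v$, $\tilde v(y,d)=v(\Lambda(y,\eta(y)-d))$, is bounded from $W^{1,r_0}(\Omega_\eta)$ to $W^{1,r}(\omega\times(0,L))$. We set $\tr_\eta v=\tilde v(\cdot,0)$. There is a bounded extension operator $E_\eta:W^{1,r_0}(\Omega_\eta)\to W^{1,r}(\R^3)$ whose values are supported in a fixed ball.
\item $\inf_{c\in\R}\|v-c\|_{W^{1,2}(\Omega_\eta)}\lesssim\|\nabla v\|_{L^2(\Omega_\eta)}$.
\item If $\bv,\D\bv\in L^2(\Omega_\eta)$, then $\|\bv\|_{W^{1,r}(\Omega_\eta)}\lesssim\|\D\bv\|_{L^2(\Omega_\eta)}+\|\tr_\eta\bv\|_{L^2(\omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Jacobian of the change of variables is bounded from above and below, and $|\nabla\tilde v|\lesssim(1+|\nabla\eta|)|\nabla v|$ at corresponding points. Now use H\"older's inequality. The same argument applies to the reflection $E_\eta v(\Lambda(y,\eta(y)+d))=(1-d/L)\tilde v(y,d)$, $0<d<L$, extended by zero.

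(b) By compactness of $\mathscr A$ there are finitely many smooth connected open sets such that, for each $\eta\in\mathscr A$, one of them lies between $\Omega_\eta\setminus\Sigma_{L/2}$ and $\Omega_\eta$. Apply Poincar\'e's inequality on that set and integrate along the segments $y=\mathrm{const}$.

(c) Extend $2\D\bv-\Div\bv\,\mathcal I$ by zero and apply $\Delta^{-1}\Div$ to it. We obtain $\bv_1$ with $\|\bv_1\|_{W^{1,2}(\Omega_\eta)}\lesssim\|\D\bv\|_{L^2}$, such that $\bw=\bv-\bv_1$ is harmonic in $\Omega_\eta$. Second derivatives of $\bw$ are linear combinations of first derivatives of $\D\bw$. So the interior estimates for harmonic functions give $\|\dist(\cdot,\partial\Omega_\eta)\nabla^2\bw\|_{L^2}\lesssim\|\D\bw\|_{L^2}$. Since $\eta$ is H\"older continuous with any exponent below one, $d^{1+\ep}\lesssim\dist(\cdot,\partial\Omega_\eta)$ for all $\ep>0$. On each segment we apply Hardy's inequality
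\[
\int_0^L\tau^{2\ep}|f|^2\dd\tau\lesssim\int_0^L\tau^{2+2\ep}|f'|^2\dd\tau+|f(L)|^2
\]
to $\nabla\bw$ and then to $\bw$. Where $d=L$ we use the interior estimates again. This gives
\[
\|d^\ep\nabla\bw\|_{L^2}+\|d^\ep\bw\|_{L^2}\lesssim\|\D\bw\|_{L^2}+\|\bw\|_{L^1}.
\]
For small $\ep$, H\"older's inequality yields $\|\bv\|_{W^{1,r}}\lesssim\|\D\bv\|_{L^2}+\|\bv\|_{L^1}$. Finally, the divergence theorem applied to $\partial_i(x_i|v_i|)$ shows that $\|v_i\|_{L^1}\lesssim\|\partial_iv_i\|_{L^1}+\int_\omega|\tr_\eta\bv||\nu_\eta|\dy$.
\end{proof}

\subsection{Cut-off functions on variable domains}\label{ssec:cut}
Fix an even real function $\kappa\in C_c^\infty(\R^2)$ with $\kappa=1$ on the unit disc. For $0<h\le1$ let $P_h$ be the Fourier multiplier on $\omega$ with symbol $\kappa(hk)$, $k\in\mathbb Z^2$. Let $Q_h$ be the one with symbol $\kappa(hk)-\kappa(2hk)$. For $1\le m\le q\le\infty$ and $\tau\ge0$ we have Bernstein's inequalities
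\begin{equation}\label{eq:bern}
\|P_hw\|_{L^q}+\|Q_hw\|_{L^q}\lesssim h^{\frac2q-\frac2m}\|w\|_{L^m},\qquad\|Q_hw\|_{L^2}\lesssim h^\tau\|w\|_{W^{\tau,2}} .
\end{equation}
Let $\eta\in W^{1,\infty}(I;L^2(\omega))$ satisfy $\eta(t)\in\mathscr A$ and $\|\eta(t)\|_{W^{2,2}}\le M$ for all $t$. By the Cauchy--Schwarz inequality there is $N=N(M)\ge1$ with
\begin{equation}\label{eq:zyg}
\|\eta-P_h\eta\|_{L^\infty(\omega)}\lesssim\sum_{|k|>1/h}|\hat\eta(k)|,\qquad\text{and hence}\qquad\|\eta-P_h\eta\|_{L^\infty(\omega)}\le Nh .
\end{equation}
Choose a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,2]$, $\chi=0$ on $[7,\infty)$ and $\chi'<0$ on $[3,6]$. For $h\le h_0:=L/(10N)$ we define
\[
\chi_h=\chi\Big(\frac{P_h\eta(t,y)-z}{Nh}\Big)\quad\text{in }\Sigma_L,\qquad\chi_h=0\quad\text{in }\Omega_\eta\setminus\Sigma_L .
\]
By \eqref{eq:zyg} the argument of $\chi$ differs from $d/(Nh)$ by at most one. Therefore $\chi_h=1$ in $\Sigma_{Nh}$, $\chi_h=0$ outside $\Sigma_{8Nh}$, and
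\begin{equation}\label{eq:chi1}
0\le h\,\partial_z\chi_h\lesssim1,\qquad h\,\partial_z\chi_h\ge c>0\quad\text{if }4Nh\le d\le5Nh .
\end{equation}
By \eqref{eq:bern} and Sobolev's embedding, $\|\nabla P_h\eta\|_{L^\infty}\lesssim h^{-\ep}$ for every $\ep>0$. Hence
\begin{equation}\label{eq:chi2}
h|\nabla\chi_h|\lesssim h^{-\ep},\qquad h|\partial_t\chi_h|\lesssim|P_h\partial_t\eta| .
\end{equation}

\subsection{Convergence of products}
On $\R^3$ we write $\B=\nabla\Delta^{-1}$ and $\Rz=\nabla^2\Delta^{-1}$. For a vector field, $\Rz[\bv]$ means $\nabla\Delta^{-1}\Div\bv$. Part (a) of the next lemma is a variant of \cite[Lemma 5.1]{Li}, and (b) is \cite[Lemma 3.4]{FNP}.

\begin{lemma}\label{lem:prod}
\begin{enumerate}
\item Let $J$ be a bounded interval, $B\subset\R^3$ a ball and $m>\frac65$. Assume that $w_n\rightharpoonup w$ in $L^2(J;L^m(B))$ and $\partial_tw_n=\Div\mathbf F_n+\pi_n$, with $\mathbf F_n$ bounded in $L^1$ and $\pi_n$ bounded as measures. If $v_n\rightharpoonup v$ in $L^2(J;W^{1,r}(B))$ for all $r<2$, then $w_nv_n\to wv$ in the sense of distributions.
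\item Let $v_n\rightharpoonup v$ in $L^{q_1}(\R^3)$ and $w_n\rightharpoonup w$ in $L^{q_2}(\R^3)$, where $q_1,q_2<\infty$ and $\frac1m=\frac1{q_1}+\frac1{q_2}<1$. Then $v_n\Rz_{ij}w_n-w_n\Rz_{ij}v_n\rightharpoonup v\Rz_{ij}w-w\Rz_{ij}v$ in $L^m(\R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of {\rm(a)}]
Let $\xi$ be a test-function and $j_\ep$ an even mollifier in space. Since $m'<6$, the difference $\xi v_n-j_\ep*(\xi v_n)$ tends to zero in $L^2_tL^{m'}_x$ as $\ep\to0$, uniformly in $n$. For fixed $\ep$ the sequence $j_\ep*w_n$ is locally bounded in $BV\cap L^\infty$, so it converges strongly in $L^2_{\rm loc}$.
\end{proof}

\subsection{Weak solutions and main theorem}
Fix $T\in(0,\infty)$. We assume that
\begin{equation}\label{eq:data}
\begin{gathered}
\eta_0\in W^{2,2}(\omega)\text{ is admissible},\quad\eta_1\in L^2(\omega),\quad0\le\vr_0\in L^\gamma(\Omega_{\eta_0}),\quad\vr_0\not\equiv0,\\
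0\le\vt_0\in L^4(\Omega_{\eta_0}),\qquad|\bq_0|^2/\vr_0\in L^1(\Omega_{\eta_0}),\qquad\vr_0\log\vt_0\in L^1(\Omega_{\eta_0}),\\
\bff\in L^2(0,T;L^\infty(\R^3)),\qquad g\in L^2((0,T)\times\omega),\qquad0\le H\in L^\infty((0,T)\times\R^3).
\end{gathered}
\end{equation}
It is understood that $\bq_0=0$ where $\vr_0=0$. Densities are always extended by zero to $\R^3$.

\begin{definition}\label{def:weak}
Let $\delta\in[0,1]$ and $I=(0,T')$ with $T'\le T$. Let $\eta(t)$ be admissible for all $t\in\overline I$, and let
\begin{gather*}
\eta\in W^{1,\infty}(I;L^2(\omega))\cap L^\infty(I;W^{2,2}(\omega)),\qquad\eta(0)=\eta_0,\\
\bu,\D\bu\in L^2(I\times\Omega_\eta),\qquad\tr_\eta\bu=\partial_t\eta\,\nu,\qquad0\le\vr\in C_w(\overline I;L^\gamma(\R^3)),\\
0<\vt\in L^\infty(I;L^4(\Omega_\eta)),\qquad\vt,\log\vt\in L^2(I;W^{1,2}(\Omega_\eta)).
\end{gather*}
We call $(\eta,\bu,\vr,\vt)$ a \emph{$\delta$-solution} on $I$ if all integrals below are finite and the following holds.
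\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} For all $b\in C^2_c([0,T')\times\omega)$ and $\bphi\in C^2_c([0,T')\times\R^3)$ with $\bphi\circ\bvp_\eta=b\nu$,
\begin{align*}
&\int_I\int_{\Omega_\eta}\big(\vr\bu\cdot\partial_t\bphi+(\vr\bu\otimes\bu-\bS):\nabla\bphi+p_\delta\Div\bphi+\vr\bff\cdot\bphi\big)\dxt\\
&\qquad+\int_I\int_\omega(\partial_t\eta\,\partial_tb+gb)\dy\dt-\int_I\langle K'(\eta),b\rangle\dt\\
&=-\int_{\Omega_{\eta_0}}\bq_0\cdot\bphi(0)\dx-\int_\omega\eta_1b(0)\dy .
\end{align*}
\item\label{W2} Let $\theta(z)=z$, or let $\theta\in C^1([0,\infty))$ with $\theta(0)=0$ and $\theta'(z)=0$ for large $z$. Then
\[
\partial_t\theta(\vr)+\Div(\theta(\vr)\bu)+\big(\vr\theta'(\vr)-\theta(\vr)\big)\Div\bu=0
\]
holds weakly in $[0,T')\times\R^3$ with initial value $\theta(\vr_0)$.
\item\label{W3} For all non-negative $\psi\in C_c^\infty([0,T')\times\R^3)$,
\begin{align*}
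&-\int_I\int_{\Omega_\eta}\Big(\vr s\,\partial_t\psi+\Big(\vr s\bu-\frac{\varkappa_\delta(\vt)}\vt\nabla\vt\Big)\cdot\nabla\psi\Big)\dxt\\
&\qquad\ge\int_{\Omega_{\eta_0}}\vr_0s(\vr_0,\vt_0)\psi(0)\dx+\int_I\int_{\Omega_\eta}\Big(\sigma_\delta+\frac{\vr H}\vt\Big)\psi\dxt .
\end{align*}
\item\label{W4} For almost every $t\in I$, with $\mathcal E_\delta(0)$ the energy of the data,
\[
\mathcal E_\delta(t)=\mathcal E_\delta(0)+\int_0^t\int_{\Omega_\eta}\Big(\vr H+\vr\bff\cdot\bu+\frac\delta{\vt^2}\Big)\dx\dd\tau+\int_0^t\int_\omega g\,\partial_t\eta\dy\dd\tau .
\]
\end{enumerate}
A \emph{weak solution} is a $0$-solution. A solution on $[0,T_*)$ is a solution on $(0,T')$ for every $T'<T_*$.
\end{definition}

This is the notion of \cite[Sections 2.5 and 5.1]{BS}, including the renormalised continuity equation, with the initial values written into the equations.\footnote{The test-functions in \cite{BS} are called smooth. Since $\nu$ is only of class $C^3$, we take them in $C^2$. The momentum equation is used in \cite[Sections 5.2 and 5.3]{BS} with much rougher ones.}

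\begin{theorem}\label{thm:main}
Let $\gamma>\frac32$ and assume \eqref{eq:data}. Then there are $T_*\in(0,T]$ and a weak solution on $[0,T_*)$. The displacement $\eta(t)$ converges uniformly to some $\eta_*$ as $t\to T_*$. If $T_*<T$, then $\bvp_{\eta_*}$ is not injective or $\og(\eta_*)$ has a zero.
\end{theorem}

The proof rests on the following estimates. They hold for all solutions, however these were constructed. Put
\[
\alpha_\gamma=\min\Big\{2-\frac3\gamma,\ \frac12\Big\}.
\]

\begin{theorem}\label{thm:reg}
Let $\gamma>\frac32$, $0<\alpha<\alpha_\gamma$ and $\delta\in[0,1]$, and assume \eqref{eq:data}. Let $(\eta,\bu,\vr,\vt)$ be a $\delta$-solution on $I$ such that $\eta(\overline I)$ lies in a compact set $\mathscr A$ of admissible functions. Then, with some $\Theta=\Theta(\gamma)>0$,
\begin{align}
\int_I\int_{\Sigma_h}\big(p_\delta+\vr|\bu|^2\big)\dxt&\le c\,h^\alpha\qquad(0<h\le L),\label{eq:R1}\\
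\int_I\int_{\Omega_\eta}p_\delta\,\vr^\Theta\dxt&\le c,\label{eq:R2}\\
\int_I\|\eta\|^2_{W^{2+\alpha/2,2}(\omega)}\dt&\le c .\label{eq:R3}
\end{align}
Moreover, $\|p_\delta\|_{L^q(I\times\Omega_\eta)}\le c$ for some $q=q(\gamma,\beta)>1$. The constant $c$ is independent of $\delta$. Apart from the fixed parameters it depends only on $\alpha$, on $\mathscr A$, and on upper bounds for $\mathcal E_\delta(0)$, $\|\vr_0\log\vt_0\|_{L^1}$, $\|\vr_0\|_{L^1}^{-1}$ and the norms of $\bff,g,H$.
\end{theorem}

\begin{remark}[The data]
Positive mass and finite initial entropy are not listed in the main theorem of \cite{BS}, but they enter its a priori estimates. No compatibility between $\bq_0$ and $\eta_1$ is needed.
\end{remark}

\begin{remark}[The range $\gamma\le\frac32$]\label{rem:limit}
We do not obtain existence for $\gamma\le\frac32$. The energy bounds allow a density $h^{-3/\gamma}$ and a velocity $h^{-1/2}$ on a ball of radius comparable to $h$ inside $\Sigma_h$. The kinetic energy of this configuration is of order $h^{2-3/\gamma}$. So our bound on the kinetic energy in the layer cannot be extended to $\gamma\le\frac32$ without further use of the equations. We do not know how to make the methods of \cite{HPZ,LZ} compatible with the constraint $\bphi\circ\bvp_\eta=b\nu$.
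\end{remark}

\section{Estimates up to the moving boundary}\label{sec:est}
In this section we prove Theorem \ref{thm:reg}. Its hypotheses are assumed throughout. Constants have the dependence described there, and may also depend on the exponents that occur.

\subsection{Uniform estimates}

\begin{lemma}\label{lem:apriori}
With a constant which does not depend on $\mathscr A$,
\begin{equation}\label{eq:A0}
\operatorname*{ess\,sup}_I\Big(\mathcal E_\delta+\|\eta\|_{W^{1,4}(\omega)}+\int_{\Omega_\eta}\vr|\log\vt|\dx\Big)+\int_I\int_{\Omega_\eta}\sigma_\delta\dxt\le c .
\end{equation}
Put $\gamma_1=\frac{2\gamma}{\gamma+1}>\frac65$. For all $r<2$, $m<4$ and $q<6$,
\begin{equation}\label{eq:A1}
\begin{aligned}
\|\eta\|_{L^\infty_tW^{2,2}_y}+\|\partial_t\eta\|_{L^2_tL^m_y}+\|\partial_t\eta\|_{L^2_tW^{1/4,2}_y}&\le c,\\
\|\D\bu\|_{L^2_{t,x}}+\|\bu\|_{L^2_t(W^{1,r}_x\cap L^q_x)}+\|\vr\bu\|_{L^\infty_tL^{\gamma_1}_x}+\|\bS\|_{L^2_tL^{4/3}_x}&\le c,\\
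\|(\vt,\vt^{3/2},\log\vt)\|_{L^2_t(W^{1,2}_x\cap L^q_x)}+\|\vt\|_{L^5_{t,x}}&\le c .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The mass is constant by \ref{W2}. We take $\psi$ independent of $x$ on the fluid domain in \ref{W3}, and subtract the result from \ref{W4}. Since $\delta\vt^{-2}\le\frac12\sigma_\delta+4$, we find for almost every $t$
\begin{align*}
&\mathcal E_\delta(t)-\int_{\Omega_\eta}\vr s(t)\dx+\frac12\int_0^t\int_{\Omega_\eta}\sigma_\delta\dx\dd\tau\\
&\qquad\le c+c\int_0^t\big(1+\|\bff\|_{L^\infty}+\|g\|_{L^2}\big)\big(1+\mathcal E_\delta+|\Omega_\eta|\big)\dd\tau .
\end{align*}
We have $\frac12\vr e-\vr s\ge c^{-1}\vr|\log\vt|-c$, and $|\Omega_\eta|\lesssim1+K(\eta)^{3/4}$ by Lemma \ref{lem:koiter}(a). So Gronwall's lemma gives \eqref{eq:A0}. The $W^{2,2}$-bound follows from Lemma \ref{lem:koiter}(a).

The bound for $\sigma_\delta$ controls $\D\bu$, $\nabla\vt$, $\nabla\vt^{3/2}$ and $\nabla\log\vt$ in $L^2$. Lemma \ref{lem:spaces}(c) gives $\bu\in L^2_tW^{1,r}_x$. The Sobolev and trace theorems, applied through Lemma \ref{lem:spaces}(a), give the remaining bounds for $\bu$, $\partial_t\eta$, $\vt$ and $\vt^{3/2}$. By Lemma \ref{lem:spaces}(a) and (b) there is $c(t)$ such that $\log\vt-c(t)$ is bounded in $L^2_t(W^{1,2}_x\cap L^q_x)$. The function $c(t)$ is bounded in $L^2(I)$, because
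\[
|c(t)|\,\|\vr_0\|_{L^1}\le\|\vr\log\vt\|_{L^1}+\|\vr\|_{L^{3/2}}\|\log\vt-c(t)\|_{L^3}.
\]
The other bounds follow from H\"older's inequality; for instance $\|\vt\|_{L^5}^5\le\|\vt^{3/2}\|_{L^4}^2\|\vt\|_{L^4}^2$.
\end{proof}

From now on $N$, $h_0$ and $\chi_h$ are as in Section \ref{ssec:cut}. The next lemma is where $\frac{12}7$ is replaced by $\frac32$. It uses only the bounds of Lemma \ref{lem:apriori}.

\begin{lemma}\label{lem:layer}
For every $\alpha<\alpha_\gamma$ and $h\le h_0$,
\[
\int_I\int_{\Sigma_{8Nh}}\Big(\vr\big(1+|\bff|+|\bu|^2+|P_h\partial_t\eta|^2+|Q_h^2\partial_t\eta|^2\big)+|\bS|\Big)\dxt\lesssim h^\alpha .
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_{8Nh}$. We claim that for $4\le q<6$ and $\ep>0$
\begin{equation}\label{eq:Lq}
\|v\|_{L^2(I;L^q(\Sigma))}\lesssim h^{\frac3q-\frac12-\ep},\qquad v\in\{1,\ \vt,\ \bu,\ P_h\partial_t\eta,\ Q_h^2\partial_t\eta\}.
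\end{equation}
Consider the first three functions. By Lemma \ref{lem:spaces}(a) and the trace theorem, $\sup_d\|\tilde v(\cdot,d)\|_{L^m(\omega)}$ is bounded in $L^2(I)$ for $m<4$. Hence $\|v\|_{L^2(I;L^m(\Sigma))}\lesssim h^{1/m}$. We interpolate this with the bound in $L^2_tL^{q_1}_x$, $q_1<6$. As $m\to4$ and $q_1\to6$, the exponent of $h$ tends to $\frac14(\frac{12}q-2)=\frac3q-\frac12$. The last two functions do not depend on $z$. For them \eqref{eq:bern} gives
\[
\|v\|_{L^q(\Sigma)}\lesssim h^{\frac1q}\|v\|_{L^q(\omega)}\lesssim h^{\frac3q-\frac2m}\|\partial_t\eta\|_{L^m(\omega)},
\]
and we take $m$ close to $4$. This proves \eqref{eq:Lq}.

Let $\gamma_0=\min\{\gamma,2\}$ and $q=2\gamma_0'$. Then $q\in[4,6)$ and $\frac6q-1=\alpha_\gamma$. So
\[
\int_I\int_\Sigma\vr|v|^2\dxt\le\|\vr\|_{L^\infty_tL^{\gamma_0}_x}\|v\|^2_{L^2(I;L^q(\Sigma))}\lesssim h^{\alpha_\gamma-2\ep}.
\]
The term with $\bff$ is controlled by $\sup_I\int_\Sigma\vr\dx\lesssim h^{2/q}\le h^{\alpha_\gamma}$. Finally, \eqref{eq:Lq} with $q=4$ yields
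\[
\int_I\int_\Sigma|\bS|\dxt\lesssim h^{\frac14}\|1+\vt\|_{L^2(I;L^4(\Sigma))}\|\D\bu\|_{L^2_{t,x}}\lesssim h^{\frac12-\ep}.\qedhere
\]
\end{proof}

\subsection{The momentum balance of a layer}\label{ssec:balance}
Let $h\le h_0$. Let $b(t,y)$ be a trigonometric polynomial in $y$ whose coefficients are Lipschitz in $t$, and put $\bphi=b\chi_h\nu$.

For $\psi\in C_c^\infty(I)$ we may use $(\psi b,\psi\bphi)$ in \ref{W1}. To see this, mollify $b$ and $P_h\eta$ in time. Define $\bphi$ by the same formula on the whole collar, and multiply it by $\chi((z-P_h\eta)/(Nh))$ with the mollified $P_h\eta$. By \eqref{eq:zyg} this factor equals one on the fluid side if the mollification parameter is small. The resulting field is of class $C^2$, is supported in the collar, and equals the mollified $b\nu$ near the boundary. When the mollification is removed, all derivatives that occur in \ref{W1} converge boundedly almost everywhere.

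Consequently the function
\[
\mathcal M(t)=\int_\omega\partial_t\eta\,b\dy+\int_{\Omega_\eta}\vr\bu\cdot\bphi\dx
\]
belongs to $W^{1,1}(I)$, and
\begin{equation}\label{eq:M}
\begin{aligned}
\mathcal M'&=\int_\omega(\partial_t\eta\,\partial_tb+gb)\dy-\langle K'(\eta),b\rangle\\
&\quad+\int_{\Sigma_{8Nh}}\big(\vr\bu\cdot\partial_t\bphi+(\vr\bu\otimes\bu-\bS):\nabla\bphi+p_\delta\Div\bphi+\vr\bff\cdot\bphi\big)\dx .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:key}
Let $b=h$ or $b=Q_h^2\eta$. For every $\alpha<\alpha_\gamma$,
\[
\bigg|\int_I\langle K'(\eta),b\rangle\dt-\int_I\int_{\Sigma_{8Nh}}p_\delta\,b\,\partial_z\chi_h\dxt\bigg|\lesssim h^\alpha .
\]
\end{lemma}

\begin{proof}
In both cases $|b|\lesssim h$ and $|\nabla b|\lesssim1$, by \eqref{eq:bern}. From \eqref{eq:div} and \eqref{eq:chi2} we get
\begin{gather*}
|\bphi|\lesssim h,\qquad|\nabla\bphi|\lesssim h^{-\ep},\qquad|\Div\bphi-b\,\partial_z\chi_h|\lesssim h,\\
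|\partial_t\bphi|\lesssim|P_h\partial_t\eta|+|Q_h^2\partial_t\eta| .
\end{gather*}
We integrate \eqref{eq:M} over $I$. By \eqref{eq:A0} we have $|\mathcal M|\lesssim h$. The terms $gb$ and $p_\delta(\Div\bphi-b\,\partial_z\chi_h)$ also contribute $O(h)$. The integral of $\partial_t\eta\,\partial_tb$ is either zero or $\|Q_h\partial_t\eta\|_{L^2(I\times\omega)}^2$, which is $O(h^{1/2})$ by \eqref{eq:bern} and \eqref{eq:A1}. By Young's inequality and Lemma \ref{lem:layer}, the terms containing $\vr\bu$, $\bS$ or $\bff$ contribute $O(h^{\alpha_1-\ep})$ for any $\alpha_1<\alpha_\gamma$ and $\ep>0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R1}]
Take $b=h$. Then $|\langle K'(\eta),b\rangle|\lesssim h$ by Lemma \ref{lem:koiter}. Since $p_\delta\ge0$, Lemma \ref{lem:key} and \eqref{eq:chi1} give
\[
\int_I\int_{\{4Nh\le d\le5Nh\}}p_\delta\dxt\lesssim h^\alpha .
\]
We replace $h$ by $(4/5)^jh$ and sum over $j\ge0$. This bounds the integral of $p_\delta$ over $\Sigma_{5Nh}$ by $ch^\alpha$. The kinetic energy was estimated in Lemma \ref{lem:layer}. For layers wider than $5Nh_0$ the claim follows from \eqref{eq:A0}.
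\end{proof}

\subsection{Regularity of the shell}
\begin{proof}[Proof of \eqref{eq:R3}]
Take $b=Q_h^2\eta$ and fix $\alpha_1\in(\alpha,\alpha_\gamma)$. Since $|b\,\partial_z\chi_h|\lesssim1$, Lemma \ref{lem:key} and \eqref{eq:R1} show that
\[
\int_I\langle K'(\eta),Q_h^2\eta\rangle\dt\lesssim h^{\alpha_1}.
\]
We insert the formula of Lemma \ref{lem:koiter}(b). By \eqref{eq:bern} we have $\|\nabla b\|_{L^4}\lesssim h^{1/2}$ and $\|b\|_{L^\infty}\lesssim h$. So the terms with $\mathbf F$ and $F_0$ are $O(h^{1/2})$. As $Q_h$ is self-adjoint, the leading term equals
\[
\int_\omega\mathbb A\,Q_h\nabla^2\eta:Q_h\nabla^2\eta\dy+\int_\omega[Q_h,\mathbb A]\nabla^2\eta:Q_h\nabla^2\eta\dy .
\]
The operator $Q_h$ is the convolution over $\R^2$ with $h^{-2}\Phi(\cdot/h)$ for a fixed Schwartz function $\Phi$. Hence the commutator has norm at most $ch^{1/2}\|\mathbb A\|_{C^{0,1/2}}$ on $L^2(\omega)$. Since $\mathbb A$ is uniformly positive definite for $\eta\in\mathscr A$, we obtain
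\[
\int_I\|Q_h\nabla^2\eta\|^2_{L^2(\omega)}\dt\lesssim h^{\alpha_1}.
\]
Multiply by $h^{-\alpha}$ and sum over $h=2^{-j}h_0$, $j\ge0$. Together with the bound in $L^\infty_tW^{2,2}_y$, this gives \eqref{eq:R3}.
\end{proof}

\subsection{Higher integrability of the pressure}
We recall the identity behind the interior estimates of \cite{Li,FNP}. Suppose that $w\in L^\infty(I\times\R^3)$ and $\Gamma\in L^2(I\times\R^3)$ vanish outside $I\times\Omega_\eta$ and satisfy
\begin{equation}\label{eq:transport}
\partial_tw+\Div(w\bu)+\Gamma=0\quad\text{in }I\times\R^3 .
\end{equation}
Let $\xi$ be Lipschitz with compact support in $I\times\Omega_\eta$. The field $\xi\B w$ lies in $L^\infty_tW^{1,m}_x$ for all $m<\infty$ and has bounded divergence. Its time derivative lies in $L^2_tL^q_x$ for all $q<6$. By mollification it can be used in \ref{W1} with $b=0$, and we obtain
\begin{equation}\label{eq:bog}
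\begin{aligned}
&\iint\xi\big(p_\delta w-\bS:\Rz w\big)\dxt=\iint\xi\vr\bu\cdot\big(\B\Gamma+\Rz[w\bu]-(\Rz w)\bu\big)\dxt\\
&\qquad+\iint\big((\bS-\vr\bu\otimes\bu-p_\delta\mathcal I)\nabla\xi-\vr\bu\,\partial_t\xi-\xi\vr\bff\big)\cdot\B w\dxt .
\end{aligned}
\end{equation}
Let $T_1$ be a smooth concave function on $[0,\infty)$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Put $T_k(z)=kT_1(z/k)$.

\begin{proof}[End of the proof of Theorem \ref{thm:reg}]
Since $\gamma_1'<6$, we can fix $m\ge\max\{4,\gamma\}$ with $\frac1m+\frac16<\frac1{\gamma_1'}$. Put $\Theta_0=\gamma/m$ and $\theta(z)=(1+T_k(z))^{\Theta_0}-1$. Both $\theta(z)$ and $z\theta'(z)$ lie between $0$ and $z^{\Theta_0}$. By \ref{W2}, equation \eqref{eq:transport} holds with $w=\theta(\vr)$ and $\Gamma=(\vr\theta'(\vr)-\theta(\vr))\Div\bu$.

The following bounds hold on the fluid domain, uniformly in $k$. The functions $w$ and $\Rz w$ are bounded in $L^\infty_tL^m_x$, and $\B w$ is bounded in $L^\infty_{t,x}$. The functions $\B\Gamma$, $\Rz[w\bu]$ and $(\Rz w)\bu$ are bounded in $L^2_tL^{\gamma_1'}_x$.

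We take $\xi=\psi(t)(1-\chi_h)$, where $\psi\in C_c^\infty(I;[0,1])$ and $\|\psi'\|_{L^1}\le2$. By \eqref{eq:chi2} and \eqref{eq:bern} we have $|\nabla\chi_h|+|\partial_t\chi_h|\lesssim h^{-2}$. So by Lemma \ref{lem:apriori} all terms in \eqref{eq:bog} other than the integral of $\xi p_\delta w$ are $O(h^{-2})$. Letting $\psi\to1$ and $k\to\infty$ gives
\[
\int_I\int_{\Omega_\eta\setminus\Sigma_{8Nh}}p_\delta\,\vr^{\Theta_0}\dxt\lesssim h^{-2}.
\]
We combine this with \eqref{eq:R1} for $\alpha=\alpha_\gamma/2$. For large $R$ and $h=R^{-\Theta_0/3}$,
\[
\iint_{\{\vr>R\}}p_\delta\dxt\lesssim h^{\alpha_\gamma/2}+h^{-2}R^{-\Theta_0}\lesssim R^{-\alpha_\gamma\Theta_0/6}.
\]
This proves \eqref{eq:R2} for any $\Theta<\alpha_\gamma\Theta_0/6$. In particular, $\vr^\gamma$ and $\delta\vr^\beta$ are bounded in $L^{1+\Theta/\beta}$. By Lemma \ref{lem:apriori}, $\vr\vt$ is bounded in $L^{12/11}$ and $\vt^4$ in $L^{5/4}$. Hence $p_\delta$ is bounded in some $L^q$, $q>1$.
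\end{proof}

\section{Construction of a solution}\label{sec:limit}

\subsection{The approximate solutions}
We take the following result from Breit and Schwarzacher.

\begin{theorem}[{\cite[Theorem 5.1, Lemma 5.2 and Section 2.5]{BS}}]\label{thm:BS}
Let $\delta\in(0,1]$ and let $\beta$ be sufficiently large. In addition to \eqref{eq:data}, assume that $\eta_0,\eta_1,H$ are smooth, that $\vr_0,\vt_0$ are smooth and strictly positive on $\overline\Omega_{\eta_0}$, and that $\bq_0$ is continuous with $(\bq_0/\vr_0)\circ\bvp_{\eta_0}=\eta_1\nu$. Then there is a $\delta$-solution on an interval $[0,\tau)$. Either $\tau=T$, or the shell approaches a self-intersection or a zero of $\og$ as $t\to\tau$.
\end{theorem}

\begin{remark}
The condition $\gamma>\frac{12}7$ plays no role at this level. Where the proof in \cite{BS} needs a bound for $\vr$ in $L^\infty_tL^q_x$ with $q>\frac{12}7$, the artificial pressure provides it with $q=\beta$. Also, \cite[Theorem 5.1]{BS} is formulated for displacements in a fixed tubular neighbourhood of $\partial\Omega$. The continuation beyond it is the change of reference geometry described in the remarks after the main theorem of \cite{BS}. We use this continuation only to obtain the same description of $T_*$ as there.
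\end{remark}

Let the data satisfy \eqref{eq:data}. We choose data $\eta_{0,n}$, $\eta_{1,n}$, $\vr_{0,n}$, $\vt_{0,n}$, $\bq_{0,n}=\vr_{0,n}\bu_{0,n}$ and $H_n$ as in Theorem \ref{thm:BS} such that, after extension by zero,
\begin{gather*}
\eta_{0,n}\to\eta_0\text{ in }W^{2,2},\quad\eta_{1,n}\to\eta_1\text{ in }L^2,\quad\vr_{0,n}\to\vr_0\text{ in }L^\gamma,\quad\vt_{0,n}\to\vt_0\text{ in }L^4,\\
\vr_{0,n}\log\vt_{0,n}\to\vr_0\log\vt_0\text{ in }L^1,\qquad\sqrt{\vr_{0,n}}\,\bu_{0,n}\to\bq_0/\sqrt{\vr_0}\text{ in }L^2,
\end{gather*}
and $H_n\to H$ boundedly almost everywhere. To construct them, first truncate $\log\vt_0$ and $\bq_0/\vr_0$. Then mollify all data and add a small constant to the density. Finally, modify the velocity in a sufficiently thin layer so that its trace is $\eta_{1,n}\nu$.

We choose $\delta_n\to0$ with $\delta_n\|\vr_{0,n}\|_{L^\beta}^\beta\to0$. Then the initial energies and entropies converge. Let $(\eta_n,\bu_n,\vr_n,\vt_n)$ be the $\delta_n$-solution on $[0,\tau_n)$ from Theorem \ref{thm:BS}. We write $p_n,e_n,s_n,\bS_n$ for the corresponding $p_{\delta_n},e_{\delta_n},s,\bS$.

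By \eqref{eq:A0} and the inequality $\|v\|_{L^\infty}\lesssim\|v\|_{L^2}^{1/3}\|v\|_{W^{1,4}}^{2/3}$ on $\omega$, the $\eta_n$ are bounded and equicontinuous on $[0,\tau_n)\times\omega$. We extend them to $[0,T]$ by their limit at $\tau_n$. This limit is not admissible if $\tau_n<T$. Along a subsequence, $\eta_n\to\eta$ uniformly on $[0,T]\times\omega$. Put
\[
T_*=\sup\{t\le T:\ \eta(t')\text{ is admissible for all }t'\le t\}.
\]
Admissibility is an open condition, so $T_*>0$. If $T_*<T$, then $\eta_*=\eta(T_*)$ has one of the two properties stated in Theorem \ref{thm:main}.

Fix $T'<T_*$ and $I=(0,T')$. For $n\ge n_0$ and $t\in\overline I$, all $\eta_n(t)$ are admissible, and so $\tau_n>T'$. Together with the $\eta(t)$, $t\in\overline I$, they form a compact set $\mathscr A$. Hence the estimates of Section \ref{sec:est} hold on $I$ uniformly in $n$. By a diagonal argument it suffices to pass to the limit on $I$. We take subsequences without relabelling.

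\subsection{Compactness of the shell energy}
\begin{lemma}\label{lem:shellconv}
We have $\eta_n\to\eta$ in $L^2(I;W^{2,2}(\omega))$ and $\partial_t\eta_n\to\partial_t\eta$ in $L^2(I\times\omega)$.
\end{lemma}

\begin{proof}
The first claim follows by interpolating between \eqref{eq:R3} and the uniform convergence.

For the second, fix a trigonometric polynomial $b=b(y)$. Let $\mathcal M_{n,h}$ be the function of Section \ref{ssec:balance} for the $n$-th solution. For fixed $h$ the test-functions are Lipschitz, uniformly in $n$. By \eqref{eq:M} and Lemma \ref{lem:apriori} the sequence $(\mathcal M_{n,h})_n$ is therefore bounded in $W^{1,2}(I)$, and so precompact in $L^\infty(I)$. Moreover,
\[
\Big|\mathcal M_{n,h}-\int_\omega\partial_t\eta_n\,b\dy\Big|\lesssim\int_{\Sigma_{8Nh}}\vr_n|\bu_n|\dx\lesssim h^{1/\gamma_1'}
\]
uniformly in $n$ and $t$. Since $h$ is arbitrary, each Fourier coefficient of $\partial_t\eta_n$ is precompact in $L^\infty(I)$. The high frequencies are uniformly small in $L^2(I\times\omega)$, by the bound in $L^2_tW^{1/4,2}_y$.
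\end{proof}

By Lemma \ref{lem:koiter}(b) and dominated convergence it follows that, for $b\in C^2(\overline I\times\omega)$,
\begin{equation}\label{eq:Kconv}
K(\eta_n)\to K(\eta),\qquad\langle K'(\eta_n),b\rangle\to\langle K'(\eta),b\rangle\qquad\text{in }L^1(I).
\end{equation}

\subsection{The convective terms and the temperature}
We extend $\bu_n$ by $E_{\eta_n}$. All other fluid quantities, including $\D\bu_n$, $\Div\bu_n$ and $\nabla\vt_n$, are extended by zero. A bar denotes a weak limit. We may assume that
\[
\bu_n\rightharpoonup\bu\ \text{ in }L^2(I;W^{1,r}(\R^3))\text{ for all }r<2,\qquad\vr_n\to\vr\ \text{ in }C_w(\overline I;L^\gamma(\R^3)),
\]
and that $\vt_n\rightharpoonup\vt$ in $L^5$. The functions $\tilde\bu_n$ of Lemma \ref{lem:spaces}(a) are bounded in $L^2(I;W^{1,r}(\omega\times(0,L)))$. Their weak limit is $\tilde\bu$, because $\eta_n\to\eta$ uniformly. Hence $\tr_\eta\bu=\partial_t\eta\,\nu$.

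There is $q>1$ such that
\begin{equation}\label{eq:equi}
p_n,\ \ \vr_ne_n,\ \ \bS_n,\ \ \vr_n\bu_n\otimes\bu_n,\ \ \vr_ns_n,\ \ \vr_ns_n\bu_n,\ \ \varkappa(\vt_n)\nabla\log\vt_n\quad\text{are bounded in }L^q_{t,x}.
\end{equation}
For the first two this is Theorem \ref{thm:reg}. For the others it follows from Lemma \ref{lem:apriori}. Indeed, $\bu_n$ and $\log\vt_n$ are bounded in $L^2_tL^{q_1}_x$ for all $q_1<6$. They are multiplied by $\vr_n$, $\vr_n\bu_n$, $\vt_n^3$ or $\vr_n\log\vr_n$, which are bounded in $L^\infty_tL^m_x$ for some $m>\frac65$. The last sequence is dominated by $c|\nabla\log\vt_n|+c\vt_n^{3/2}|\nabla\vt_n^{3/2}|$. We also note that $\vr_ns_n$ is bounded in $L^2_tL^m_x$ for some $m>\frac65$, since $\frac1\gamma+\frac16<\frac56$.

By \eqref{eq:equi} nothing concentrates at the boundary. So weak limits can be identified on cylinders compactly contained in $I\times\Omega_\eta$, and these lie in $I\times\Omega_{\eta_n}$ for large $n$.

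The artificial terms disappear:
\begin{equation}\label{eq:art}
\delta_n\vr_n^\beta,\quad\delta_n\vt_n^{-2},\quad\delta_n(\vt_n^{\beta-1}+\vt_n^{-2})\nabla\vt_n\quad\longrightarrow\ 0\quad\text{in }L^1 .
\end{equation}
For the first two terms use \eqref{eq:R2} and the $L^1$-bound for $\delta_n\vt_n^{-3}$. By \eqref{eq:A0}, the squared $L^1$-norm of the third is at most $c\,\delta_n\iint(\vt_n^\beta+\vt_n^{-1})\dxt$. Now \eqref{eq:A0} bounds $\sqrt{\delta_n}\,\nabla\vt_n^{\beta/2}$ in $L^2$. With Lemma \ref{lem:spaces} and the bound in $L^\infty_tL^4_x$ this gives $\delta_n\|\vt_n\|^\beta_{L^\beta_tL^{2\beta}_x}\le c$. Interpolating $L^\beta$ between $L^4$ and $L^{2\beta}$ yields $\delta_n\iint\vt_n^\beta\dxt\to0$, and \eqref{eq:art} follows.

We apply Lemma \ref{lem:prod}(a) with $v_n=\bu_n$ and $w_n=\vr_n$, $T_k(\vr_n)$, $\vr_n\bu_n$ in turn. This gives
\begin{equation}\label{eq:conv}
\overline{\vr\bu}=\vr\bu,\qquad\overline{T_k(\vr)\bu}=\overline{T_k(\vr)}\,\bu,\qquad\overline{\vr\bu\otimes\bu}=\vr\bu\otimes\bu .
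\end{equation}

\begin{lemma}\label{lem:temp}
We have $\vt_n\to\vt$ almost everywhere and in $L^4$, and $\vt>0$ almost everywhere in $I\times\Omega_\eta$.
\end{lemma}

\begin{proof}
Let $G(z)=z/(1+z)$. The sequences $G(\vt_n)$, $\log\vt_n$ and $G(\vt_n)\log\vt_n$ are bounded in $L^2_tW^{1,2}_x$. By \ref{W3}, \eqref{eq:equi} and \eqref{eq:art}, the derivative $\partial_t(\vr_ns_n)$ is the sum of a non-negative measure and the divergence of a field bounded in $L^1$. These measures are then locally bounded. So Lemma \ref{lem:prod}(a) applies to $w_n=\vr_ns_n$. It also applies to $w_n=\theta(\vr_n)$ with $\theta$ as in \ref{W2}. Such functions approximate $\vr_n\log\vr_n$ in $L^1$, uniformly in $n$. We obtain
\[
0=\overline{\vr s\,G}-\overline{\vr s}\;\overline G=\tfrac{4a}3\big(\overline{\vt^3G}-\overline{\vt^3}\;\overline G\big)+c_v\vr\big(\overline{G\log\vt}-\overline G\;\overline{\log\vt}\big).
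\]
Both brackets are covariances of strictly increasing functions with respect to the Young measure of $\log\vt_n$. They are non-negative, so the first one vanishes. Hence the Young measure is a Dirac mass almost everywhere, and $\log\vt_n$ converges locally in measure to a finite limit. The $L^5$-bound gives convergence in $L^4$.
\end{proof}

By Egorov's theorem, the weak limits of $\bS_n$ and $\varkappa(\vt_n)\nabla\log\vt_n$ are $\bS=\bS(\vt,\nabla\bu)$ and $\varkappa(\vt)\nabla\log\vt$. In particular, the momentum equation holds inside $I\times\Omega_\eta$ with the pressure $\overline p$.

\subsection{Compactness of the density}
This subsection follows \cite{FNP} and \cite[Chapter 3]{FN}. We give the details because $\nabla\bu_n$ is controlled only in $L^2_tL^r_x$ with $r<2$.

\begin{lemma}\label{lem:dens}
The limit satisfies \ref{W2}, and $\vr_n\to\vr$ almost everywhere.
\end{lemma}

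\begin{proof}
\emph{Step 1: the effective viscous flux.} Fix $k$. Put $w_n=T_k(\vr_n)$ and $\Gamma_n=(\vr_nT_k'(\vr_n)-T_k(\vr_n))\Div\bu_n$, with weak limits $w^k$ and $\Gamma^k$. By \eqref{eq:conv} the pair $(w^k,\Gamma^k)$ solves \eqref{eq:transport} with initial value $T_k(\vr_0)$. Let $\xi\in C_c^\infty(I\times\Omega_\eta)$. Then \eqref{eq:bog} holds for large $n$, and it holds for the limit with $\overline p,w^k,\Gamma^k$.

We show that the right-hand sides converge. By the equations, $w_n\to w^k$ in $C_w(\overline I;L^m)$ for all $m<\infty$, and $\xi\vr_n\bu_n\to\xi\vr\bu$ in $C_w(\overline I;L^{\gamma_1})$. Hence $\B w_n\to\B w^k$ locally uniformly, which settles the second line of \eqref{eq:bog}. The term with $\B\Gamma_n$ converges by Lemma \ref{lem:prod}(a). The remaining term equals
\[
\iint\bu_n\cdot\big(w_n\Rz[\xi\vr_n\bu_n]-(\Rz w_n)\,\xi\vr_n\bu_n\big)\dxt .
\]
Fix $m\in(\frac65,\gamma_1)$. The bracket is bounded in $L^\infty_tL^m_x$, and by Lemma \ref{lem:prod}(b) it converges weakly in $L^m$ for each $t$. So it converges strongly in $L^2(I;W^{-1,r'}(B))$ for every ball $B$, if $r<2$ is close to $2$. Thus this term converges as well. We conclude that
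\[
\lim_n\iint\xi p_n(w_n-w^k)\dxt=\lim_n\iint\xi\,\bS_n:\Rz[w_n-w^k]\dxt .
\]

For $\zeta\in C_c^\infty(I\times\Omega_\eta)$, two integrations by parts give
\[
\Big|\iint\zeta\big(\D\bu_n-\Div\bu_n\,\mathcal I\big):\Rz[w_n-w^k]\dxt\Big|\lesssim\iint|\nabla\zeta||\nabla\bu_n||\B(w_n-w^k)|\dxt\to0 .
\]
The factor multiplying $\zeta$ on the left is bounded in $L^{4/3}$. By Lemma \ref{lem:temp}, $\xi\mu(\vt_n)\to\xi\mu(\vt)$ in $L^4$, and likewise for $\lambda$. By density the left-hand side still tends to zero with $\xi\mu(\vt_n)$ in place of $\zeta$. Therefore, almost everywhere in $I\times\Omega_\eta$,
\begin{equation}\label{eq:flux}
\big(\tfrac23\mu(\vt)+\lambda(\vt)\big)\big(\overline{T_k(\vr)\Div\bu}-w^k\Div\bu\big)
=\overline{\vr^\gamma T_k(\vr)}-\overline{\vr^\gamma}\,w^k+\vt\big(\overline{\vr T_k(\vr)}-\vr w^k\big).
\end{equation}

\emph{Step 2: the oscillations.} Let $O_k\ge0$ be such that $O_k^{\gamma+1}$ is the weak limit of $|T_k(\vr_n)-T_k(\vr)|^{\gamma+1}$. By Jensen's inequality,
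\begin{equation}\label{eq:jensen}
\|w^k-T_k(\vr)\|_{L^q}\le\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^q}\le\|O_k\|_{L^q},\qquad1\le q\le\gamma+1 .
\end{equation}
The last bracket in \eqref{eq:flux} is non-negative. Also $\overline{\vr^\gamma}\ge\vr^\gamma$, $w^k\le T_k(\vr)$, and
\[
(\vr_n^\gamma-\vr^\gamma)\big(T_k(\vr_n)-T_k(\vr)\big)\ge|T_k(\vr_n)-T_k(\vr)|^{\gamma+1}.
\]
So the right-hand side of \eqref{eq:flux} is at least $O_k^{\gamma+1}$. Hence
\[
\iint\frac{O_k^{\gamma+1}}{1+\vt}\dxt\lesssim\lim_n\iint\big(T_k(\vr_n)-T_k(\vr)\big)(\Div\bu_n-\Div\bu)\dxt\lesssim\|O_k\|_{L^2},
\]
where the integrals are over $I\times\Omega_\eta$. Put $q=\frac56(\gamma+1)$, so that $q>2$. H\"older's inequality and $\vt\in L^5$ give $\|O_k\|_{L^q}^{\gamma+1}\lesssim\|O_k\|_{L^2}\lesssim\|O_k\|_{L^q}$. Thus $O_k$ is bounded in $L^q$ uniformly in $k$. Both $w^k$ and $T_k(\vr)$ tend to $\vr$ in $L^1$, so \eqref{eq:jensen} implies
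\begin{equation}\label{eq:L2}
w^k-T_k(\vr)\to0\quad\text{in }L^2\text{ as }k\to\infty .
\end{equation}

\emph{Step 3: renormalisation.} The case $\theta(z)=z$ of \ref{W2} follows from \eqref{eq:conv}. Now let $\theta'(z)=0$ for $z\ge R$. Extend $(w^k,\bu,\Gamma^k)$ by $(T_k(\vr_0),0,0)$ to negative times. Since $w^k$ is bounded and $\bu\in L^2(I;W^{1,r}(\R^3))$, the commutator lemma of DiPerna and Lions \cite{DL} yields
\[
\partial_t\theta(w^k)+\Div(\theta(w^k)\bu)+\big(w^k\theta'(w^k)-\theta(w^k)\big)\Div\bu=-\theta'(w^k)\Gamma^k .
\]
The $L^1$-norm of the right-hand side is at most
\[
c\limsup_n\big\|T_k(\vr_n)\mathbf 1_{\{\vr_n>k\}}\big\|_{L^2(\{w^k\le R\})}.
\]
The corresponding $L^1$-norm is $O(k^{1-\gamma})$. The corresponding $L^q$-norm is bounded uniformly in $k$ by Step 2, because $T_k(\vr_n)\le|T_k(\vr_n)-w^k|+R$ on this set. By interpolation the right-hand side tends to zero as $k\to\infty$, and \ref{W2} follows.

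\emph{Step 4: strong convergence.} Let $\ell_k(z)=z\int_1^zT_k(\tau)\tau^{-2}\dd\tau$, so that $z\ell_k'-\ell_k=T_k$. This function is affine for large $z$. After an approximation near $z=0$ it can be used in \ref{W2}, both for $\vr_n$ and for $\vr$. We integrate over $\R^3$, subtract, and let $n\to\infty$. By the sign in \eqref{eq:flux}, for almost every $t$,
\begin{align*}
\int_{\R^3}\big(\overline{\ell_k(\vr)}-\ell_k(\vr)\big)(t)\dx&=\int_0^t\int_{\Omega_\eta}\big(T_k(\vr)\Div\bu-\overline{T_k(\vr)\Div\bu}\big)\dx\dd\tau\\
&\le\int_0^t\int_{\Omega_\eta}\big(T_k(\vr)-w^k\big)\Div\bu\dx\dd\tau .
\end{align*}
The right-hand side tends to zero by \eqref{eq:L2}. Since $\ell_k(z)=z\log z$ for $z\le k$, the $L^\gamma$-bound gives $\iint(\overline{\vr\log\vr}-\vr\log\vr)\dxt\le0$. The claim follows from the strict convexity of $z\log z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
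By \eqref{eq:equi}, \eqref{eq:art} and Lemmas \ref{lem:temp} and \ref{lem:dens}, the sequences $p_n$, $\vr_ne_n$ and $\vr_ns_n$ converge in $L^1(I\times\R^3)$ to $p$, $\vr e$ and $\vr s$. By Egorov's theorem, $\vr_ns_n\bu_n\rightharpoonup\vr s\bu$. The limit inherits the bounds of Lemma \ref{lem:apriori}. So it lies in the spaces of Definition \ref{def:weak} and satisfies Lemma \ref{lem:layer}. By Fatou's lemma it also satisfies \eqref{eq:R1}.

We have proved \ref{W2}. To obtain \ref{W4}, multiply the energy equality of the $n$-th solution by a bounded function of time and integrate. Every term converges, by the above together with Lemma \ref{lem:shellconv}, \eqref{eq:Kconv}, \eqref{eq:art} and \eqref{eq:conv}.

In \ref{W3} the left-hand side and the initial term converge. Next, $\sigma_{\delta_n}$ is bounded from below by the sum of the squares of
\[
\sqrt{\frac{\mu(\vt_n)}{\vt_n}}\Big(\D\bu_n-\frac13\Div\bu_n\,\mathcal I\Big),\qquad\sqrt{\frac{\lambda(\vt_n)}{\vt_n}}\Div\bu_n,\qquad\sqrt{\varkappa(\vt_n)}\,\nabla\log\vt_n .
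\]
These sequences are bounded in $L^2$. By Lemma \ref{lem:temp} they converge weakly to the same expressions in $(\vt,\bu)$. Lower semicontinuity, and Fatou's lemma for $\vr_nH_n/\vt_n$, give \ref{W3}.

It remains to prove \ref{W1}. Suppose first that $\bphi=b\nu$ in a space-time neighbourhood of the moving boundary of the limit. Then $(b,\bphi)$ is a test pair for the $n$-th solution when $n$ is large, and all terms converge. So \ref{W1} holds for such pairs. By mollification it also holds for $b=0$ and Lipschitz fields which vanish near the moving boundary and near $t=T'$.

Now let $(b,\bphi)$ be any test pair. The construction at the beginning of Section \ref{ssec:balance}, with only $P_h\eta$ mollified, gives a field $\bphi^0\in C_c^2([0,T')\times\R^3)$ which equals $b\nu$ near the moving boundary. So it suffices to treat $(0,\bphi^1)$, where $\bphi^1=\bphi-\bphi^0$ vanishes on the boundary. We know \ref{W1} for $(0,(1-\chi_h)\bphi^1)$, with $\chi_h$ formed from $\eta$. In $\Sigma_{8Nh}$ we have $|\bphi^1|\lesssim h$. Hence \eqref{eq:chi2} gives
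\[
|\nabla(\chi_h\bphi^1)|\lesssim h^{-\ep},\qquad|\partial_t(\chi_h\bphi^1)|\lesssim1+|P_h\partial_t\eta| .
\]
By Lemma \ref{lem:layer} and \eqref{eq:R1}, the contribution of $\chi_h\bphi^1$ to \ref{W1} is $O(h^{\alpha-\ep})$. We choose $\ep<\alpha$ and let $h\to0$. This proves \ref{W1} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{ADL} G. Acosta, R. Dur\'an, A. Lombardi: Weighted Poincar\'e and Korn inequalities for H\"older $\alpha$ domains. Math. Methods Appl. Sci. 29, 387--400. (2006)
\bibitem{BHN} K. Bhandari, B. Huang, \v S. Ne\v casov\'a: Weak solutions to a full compressible magnetohydrodynamic flow interacting with thermoelastic structure. arXiv:2505.23539. (2025)
\bibitem{BS18} D. Breit, S. Schwarzacher: Compressible fluids interacting with a linear-elastic shell. Arch. Ration. Mech. Anal. 228, 495--562. (2018)
\bibitem{BS} D. Breit, S. Schwarzacher: Navier--Stokes--Fourier fluids interacting with elastic shells. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24, 619--690. (2023) Numbering refers to arXiv:2101.00824.
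\bibitem{DL} R. J. DiPerna, P.-L. Lions: Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. 98, 511--547. (1989)
\bibitem{FN} E. Feireisl, A. Novotn\'y: Singular limits in thermodynamics of viscous fluids. Birkh\"auser, Basel. (2009)
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a: On the existence of globally defined weak solutions to the Navier--Stokes equations. J. Math. Fluid Mech. 3, 358--392. (2001)
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu: Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843. (2026)
\bibitem{KMN} M. Kalousek, S. Mitra, \v S. Ne\v casov\'a: Existence of weak solution for a compressible multicomponent fluid structure interaction problem. arXiv:2301.11216. (2023)
\bibitem{Ku} P. Kuku\v cka: On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains. Math. Methods Appl. Sci. 32, 1428--1451. (2009)
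\bibitem{Le} D. Lengeler: Weak solutions for an incompressible, generalized Newtonian fluid interacting with a linearly elastic Koiter type shell. SIAM J. Math. Anal. 46, 2614--2649. (2014)
\bibitem{LeRu} D. Lengeler, M. R\r u\v zi\v cka: Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. Arch. Ration. Mech. Anal. 211, 205--255. (2014)
\bibitem{Li} P.-L. Lions: Mathematical topics in fluid mechanics. Vol. 2. Compressible models. Oxford University Press, New York. (1998)
\bibitem{LMN} Yadong Liu, S. Mitra, \v S. Ne\v casov\'a: Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions. arXiv:2405.09908. (2024)
\bibitem{LZ} Yanlin Liu, P. Zhang: Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830. (2026)
\bibitem{MMNRT} V. M\'acha, B. Muha, \v S. Ne\v casov\'a, A. Roy, S. Trifunovi\'c: Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange. arXiv:2109.11096. (2021)
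\bibitem{MuSc} B. Muha, S. Schwarzacher: Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39, 1369--1412. (2022)
\bibitem{Tr} S. Trifunovi\'c: Compressible fluids interacting with plates -- regularity and weak-strong uniqueness. arXiv:2101.00505. (2021)
\bibitem{TW} S. Trifunovi\'c, Y.-G. Wang: On the interaction problem between a compressible viscous fluid and a nonlinear thermoelastic plate. arXiv:2010.01639. (2020)
\end{thebibliography}

\end{document}
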